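\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{Presenting Schur algebras by linear algebra}
\author{Claude}
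\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Doty--Giaquinto presentations of the Schur
algebra and the $q$-Schur algebra. The classical case is settled by
looking at leading terms, and the quantum case follows from it by
Nakayama's lemma. The proof uses no complete reducibility, highest weight
theory or quantum root vectors. It yields at the same time an integral
basis of the classical Schur algebra, the surjectivity of the maps from
the two enveloping algebras, and the redundancy of the Serre relations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V=\Q^n$. The Schur algebra $S(n,d)$ consists of the operators on
$V^{\otimes d}$ which commute with the place permutation action of the
symmetric group $\Sigma_d$ (see \cite{Green}). Working over $\Q(v)$, with
the Hecke algebra instead of $\Sigma_d$, one gets the $q$-Schur algebra
$\bS(n,d)$ of Dipper and James \cite{DJ} and Jimbo \cite{Jimbo}. These are
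quotients of the enveloping algebra $U(\gl_n)$ and of its quantization
$\bU(\gl_n)$. Doty and Giaquinto \cite{DG} proved that in each case the
kernel is generated by $n+1$ explicit polynomials in the Cartan generators.
They also gave a second presentation, in terms of weight idempotents.

In this paper we give an elementary proof of these four presentations, for
all $n$ and $d$ (Theorems \ref{thm:S}, \ref{thm:idem}, \ref{thm:qS} and
\ref{thm:qidem}). They are Theorems 1.1, 1.4, 2.1 and 2.4 of \cite{DG}, in
the numbering of the arXiv version.

The original proof is a straightening algorithm, which in the quantum case
requires the full list of commutation formulas for quantum root vectors.
Du and Parshall \cite{DP} approached the presentation through the monomial
bases coming from \cite{BLM}. The shortest earlier proof known to us is
Doty's \cite{Doty}, extended in \cite{DGS}; it has the merit of applying to
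all finite types. It shows that the presented algebra is finite-dimensional
and then identifies its Wedderburn components. For this one needs complete
reducibility and the classification of simple modules by highest weight,
for both $U(\gl_n)$ and $\bU(\gl_n)$. To arrive at the Schur algebra one
also needs the decomposition of tensor space and Schur--Weyl duality. The
treatment in \cite{DG:cell} dispenses with the theory of quantum groups,
but it develops highest weight theory for the presented algebra and relies
on Weyl's theorem.

Our proof needs none of these results, nor the Poincar\'e--Birkhoff--Witt
theorem. It has three steps.
\begin{enumerate}
\item Classical root vectors commute up to terms of lower degree. So a
monomial which lowers the $j$th coordinate of a weight $\lambda$ more than
$\lambda_j$ times can be discarded.
\item The remaining monomials act on tensor space unitriangularly with
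respect to the standard basis of $S(n,d)$. This settles the classical case.
\item The idempotent presentation defines a finitely generated module over
the local ring of $\Q[v]$ at $v=1$. Nakayama's lemma then settles the
quantum case, with no further computation.
\end{enumerate}
The only fact we quote is that the usual actions of $\bU(\gl_n)$ and the
Hecke algebra on tensor space exist and commute, which is needed already
to state the theorem.

Several ingredients are borrowed. The monomials in (1), and the idea of
moving offending factors to the right, come from \cite{DG}; the degree
filtration replaces the nested inductions used there. Triangular relations
like (2) go back to \cite{BLM}, and are used for affine Schur algebras in
\cite{FL}. Comparing dimensions at $v=1$ is a standard device, as in
\cite{Lusztig}, and the finiteness needed in (3) is proved as in
\cite{DG:cell}. Lemma \ref{lem:lie} follows the usual proof of Serre's
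theorem \cite[\S18]{Humphreys}. That the Serre relations are redundant is
also known: it is proved in \cite{DG:cell}, where the observation is
credited to Rouquier. What is offered here is the combination of these
ideas, in which the presentation itself is specialized and no module is
ever decomposed.

\section{Main results: classical case}\label{sec:main}

We assume $n\ge2$ and $d\ge1$, since otherwise all the algebras to be
compared are the ground field. Let $\ep_1,\dots,\ep_n$ be the standard
basis of $\Z^n$, orthonormal for $(\ ,\ )$, and put
$\alpha_i=\ep_i-\ep_{i+1}$. Let $\Lambda$ be the set of $\lambda\in\N^n$
with $\sum\lambda_i=d$. We write $[x,y]=xy-yx$.

Let $u_1,\dots,u_n$ be the standard basis of $V$. Then $V^{\otimes d}$ has
the basis $u_\br=u_{r_1}\otimes\cdots\otimes u_{r_d}$, indexed by the words
$\br\in\{1,\dots,n\}^d$. The {\em weight} of $\br$ is
$\ep_{r_1}+\cdots+\ep_{r_d}\in\Lambda$. A matrix $x\in\gl_n$ acts on
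$V^{\otimes d}$ by
$$
D(x)=\sum_{p=1}^d 1^{\otimes(p-1)}\otimes x\otimes1^{\otimes(d-p)},
$$
and $D$ is a Lie algebra homomorphism. The matrix units are denoted by
$e_{ij}$.

\begin{thm}\label{thm:S}
The $\Q$-algebra $S(n,d)$ is presented by the generators
$e_i=D(e_{i,i+1})$, $f_i=D(e_{i+1,i})$ $(1\le i<n)$, $H_i=D(e_{ii})$
$(1\le i\le n)$ and the relations
\begin{gather}
[H_i,H_j]=0,\tag{R1}\\
[e_i,f_j]=\delta_{ij}(H_i-H_{i+1}),\tag{R2}\\
[H_i,e_j]=(\ep_i,\alpha_j)e_j,\qquad
[H_i,f_j]=-(\ep_i,\alpha_j)f_j,\tag{R3}\\
[e_i,[e_i,e_j]]=0\ \ (|i-j|=1),\qquad [e_i,e_j]=0\ \ (|i-j|>1),\tag{R4}\\
[f_i,[f_i,f_j]]=0\ \ (|i-j|=1),\qquad [f_i,f_j]=0\ \ (|i-j|>1),\tag{R5}\\
H_1+\cdots+H_n=d,\tag{R6}\\
H_i(H_i-1)\cdots(H_i-d)=0.\tag{R7}
\end{gather}
The Serre relations {\rm(R4), (R5)} may be omitted.
\end{thm}

For $\lambda\in\Lambda$, let $1_\lambda$ be the projection onto the span of
the $u_\br$ of weight $\lambda$. Throughout the paper, $1_\lambda$ means
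$0$ when $\lambda\in\Z^n\setminus\Lambda$.

\begin{thm}\label{thm:idem}
The $\Q$-algebra $S(n,d)$ is presented by the generators $e_i,f_i$
$(1\le i<n)$, $1_\lambda$ $(\lambda\in\Lambda)$ and the relations
\begin{gather}
1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\qquad
\textstyle\sum_{\lambda\in\Lambda}1_\lambda=1,\tag{R$1'$}\\
e_i1_\lambda=1_{\lambda+\alpha_i}e_i,\qquad
f_i1_\lambda=1_{\lambda-\alpha_i}f_i\qquad(\lambda\in\Z^n),\tag{R$2'$}\\
[e_i,f_j]=\delta_{ij}\textstyle\sum_{\lambda\in\Lambda}
(\lambda_i-\lambda_{i+1})1_\lambda,\tag{R$3'$}
\end{gather}
with or without {\rm(R4), (R5)}.
\end{thm}

The proof produces a basis. Define root vectors $x_{ij}$ $(i\ne j)$ by
$x_{i,i+1}=e_i$, $x_{i+1,i}=f_i$ and
$$
x_{ij}=[e_i,x_{i+1,j}],\qquad x_{ji}=[x_{j,i+1},f_i]\qquad(j>i+1).
$$
Matrix units obey the same recursion, so $x_{ij}$ acts as $D(e_{ij})$. Let
$\Theta$ be the set of $n\times n$ matrices over $\N$ whose entries add up
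to $d$. For $A=(a_{ij})\in\Theta$, let $\col(A)\in\Lambda$ be its vector of
column sums, and set
$$
Y_A=\Bigl(\prod_{i\ne j}\frac{x_{ij}^{a_{ij}}}{a_{ij}!}\Bigr)1_{\col(A)},
$$
with the product taken in any fixed order. Let $S_\Z(n,d)$ consist of the
elements of $S(n,d)$ having integer matrices in the basis $\{u_\br\}$.

\begin{thm}\label{thm:basis}
The $Y_A$ $(A\in\Theta)$ form a $\Z$-basis of $S_\Z(n,d)$.
\end{thm}

When the factors with $i<j$ are placed on the left, this is the basis $Y_+$
of \cite[Theorem 1.3]{DG}, indexed by matrices as in \cite[\S5]{DEH}.

\section{Main results: quantum case}\label{sec:qmain}

Let $v$ be an indeterminate, $[m]=(v^m-v^{-m})/(v-v^{-1})$ and
$\bV=\Q(v)^n$. Let $\kappa_i$ be the diagonal matrix with $v$ in position
$i$ and $1$ elsewhere. Define operators on $\bV^{\otimes d}$ by
$K_i=\kappa_i^{\otimes d}$ and
\begin{align*}
E_i&=\sum_{p=1}^d1^{\otimes(p-1)}\otimes e_{i,i+1}\otimes
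 (\kappa_i\kappa_{i+1}^{-1})^{\otimes(d-p)},\\
F_i&=\sum_{p=1}^d(\kappa_i^{-1}\kappa_{i+1})^{\otimes(p-1)}\otimes
 e_{i+1,i}\otimes1^{\otimes(d-p)}.
\end{align*}
The Hecke algebra acts through operators $\sigma_1,\dots,\sigma_{d-1}$,
where $\sigma_p$ applies the following map in places $p$ and $p+1$:
$$
u_i\otimes u_j\mapsto
\begin{cases}
u_j\otimes u_i&(i<j)\\
v\,u_i\otimes u_i&(i=j)\\
u_j\otimes u_i+(v-v^{-1})\,u_i\otimes u_j&(i>j).
\end{cases}
$$
By definition, $\bS(n,d)$ is the algebra of operators commuting with every
$\sigma_p$.

\begin{thm}\label{thm:qS}
The $\Q(v)$-algebra $\bS(n,d)$ is presented by the generators $E_i,F_i$
$(1\le i<n)$, $K_i^{\pm1}$ $(1\le i\le n)$ and the relations
\begin{gather}
[K_i,K_j]=0,\qquad K_iK_i^{-1}=K_i^{-1}K_i=1,\tag{Q1}\\
[E_i,F_j]=\delta_{ij}\frac{K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}}{v-v^{-1}},
\tag{Q2}\\
K_iE_j=v^{(\ep_i,\alpha_j)}E_jK_i,\qquad
K_iF_j=v^{-(\ep_i,\alpha_j)}F_jK_i,\tag{Q3}\\
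\begin{aligned}
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2&=0\quad(|i-j|=1),\\
E_iE_j-E_jE_i&=0\quad(|i-j|>1),
\end{aligned}\tag{Q4}\\
\begin{aligned}
F_i^2F_j-[2]F_iF_jF_i+F_jF_i^2&=0\quad(|i-j|=1),\\
F_iF_j-F_jF_i&=0\quad(|i-j|>1),
\end{aligned}\tag{Q5}\\
K_1\cdots K_n=v^d,\tag{Q6}\\
(K_i-1)(K_i-v)\cdots(K_i-v^d)=0.\tag{Q7}
\end{gather}
The Serre relations {\rm(Q4), (Q5)} may be omitted.
\end{thm}

\begin{thm}\label{thm:qidem}
The $\Q(v)$-algebra $\bS(n,d)$ is presented by the generators $E_i,F_i$
$(1\le i<n)$, $1_\lambda$ $(\lambda\in\Lambda)$ and the relations
\begin{gather}
1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\qquad
\textstyle\sum_{\lambda\in\Lambda}1_\lambda=1,\tag{Q$1'$}\\
E_i1_\lambda=1_{\lambda+\alpha_i}E_i,\qquad
F_i1_\lambda=1_{\lambda-\alpha_i}F_i\qquad(\lambda\in\Z^n),\tag{Q$2'$}\\
[E_i,F_j]=\delta_{ij}\textstyle\sum_{\lambda\in\Lambda}
[\lambda_i-\lambda_{i+1}]1_\lambda,\tag{Q$3'$}
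\end{gather}
with or without {\rm(Q4), (Q5)}.
\end{thm}

The one fact we take from the literature \cite{Jimbo} is this:
\begin{equation}\label{eq:action}
\text{\em the operators $E_i,F_i,K_i$ satisfy {\rm(Q1)--(Q5)} and commute
with the $\sigma_p$.}
\end{equation}
It is a direct verification. The first half says that $\bV^{\otimes d}$ is
a $\bU(\gl_n)$-module, and the second half reduces to $d=2$. We do not
assume that these operators generate $\bS(n,d)$.

\section{The algebra $T$}\label{sec:T}

Write $S=S(n,d)$ and $\bS=\bS(n,d)$. Let $R\subset\Q(v)$ be the local ring
of rational functions with no pole at $v=1$. Let $T_R$ be the $R$-algebra
defined by (Q$1'$)--(Q$3'$) alone, and put
$$
T=T_R/(v-1)T_R,\qquad \bT=\Q(v)\otimes_RT_R.
$$
Presentations are preserved by base change. So $T$ is the $\Q$-algebra
defined by (R$1'$)--(R$3'$), where we write $e_i,f_i$ for the images of
$E_i,F_i$, and $\bT$ is the $\Q(v)$-algebra defined by (Q$1'$)--(Q$3'$).

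\begin{lem}\label{lem:equiv}
{\rm(a)} $T$ is presented by $e_i$, $f_i$,
$H_i=\sum_\lambda\lambda_i1_\lambda$ and the relations
{\rm(R1)--(R3), (R6), (R7)}.

{\rm(b)} $\bT$ is presented by $E_i$, $F_i$,
$K_i^{\pm1}=\sum_\lambda v^{\pm\lambda_i}1_\lambda$ and the relations
{\rm(Q1)--(Q3), (Q6), (Q7)}.
\end{lem}

\begin{proof}
Consider the algebra defined by the relations in (a). By (R1), (R7) and
Lagrange interpolation, the elements
\begin{equation}\label{eq:lagrange}
1_\lambda=\prod_{i=1}^n\ \prod_{\substack{0\le m\le d\\ m\ne\lambda_i}}
\frac{H_i-m}{\lambda_i-m}\qquad(\lambda\in\{0,\dots,d\}^n)
\end{equation}
are orthogonal idempotents with sum $1$, and
$H_i1_\lambda=\lambda_i1_\lambda$. By (R6) they vanish for
$\lambda\notin\Lambda$. Hence $H_i=\sum\lambda_i1_\lambda$, and (R$1'$),
(R$3'$) hold. Multiplying (R3) by $1_\mu$ on the left and $1_\lambda$ on
the right gives
$$
\bigl(\mu_i-\lambda_i-(\ep_i,\alpha_j)\bigr)\,1_\mu e_j1_\lambda=0
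\qquad(1\le i\le n).
$$
So $1_\mu e_j1_\lambda=0$ unless $\mu=\lambda+\alpha_j$. Therefore
$e_j1_\lambda=1_{\lambda+\alpha_j}e_j1_\lambda=1_{\lambda+\alpha_j}e_j$.
The same reasoning applies to $f_j$, and (R$2'$) follows.

Conversely, the elements $H_i=\sum\lambda_i1_\lambda$ of $T$ satisfy (R1),
(R6), (R7) by (R$1'$), (R3) by (R$2'$), and (R2) by (R$3'$). Substituting
them in \eqref{eq:lagrange} returns $1_\lambda$. We thus have mutually
inverse homomorphisms, proving (a).

For (b), replace $H_i$ by $K_i$ and each eigenvalue $m$ by $v^m$. The
powers of $v$ are distinct, so interpolation applies as before. Relations
(Q6) and (Q3) give $(v^{\lambda_1+\cdots+\lambda_n}-v^d)1_\lambda=0$ and
$(v^{\mu_i}-v^{\lambda_i+(\ep_i,\alpha_j)})1_\mu E_j1_\lambda=0$, and the
rest is unchanged.
\end{proof}

\begin{lem}\label{lem:finite}
$T_R$ is a finitely generated $R$-module, and the $E_i$, $F_i$ are
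nilpotent.
\end{lem}

\begin{proof}
By (Q$1'$) and (Q$2'$), $T_R$ is spanned by the elements $w1_\lambda$, with
$w$ a product of $E$'s and $F$'s. By (Q$3'$), replacing $E_iF_j$ by
$F_jE_i$ in $w$ changes $w1_\lambda$ by a multiple of a shorter element of
this kind. So we may take $w$ to be a product of $F$'s followed by a
product of $E$'s. The function $\sum_i i\lambda_i$ takes values between $d$
and $nd$ on $\Lambda$, and adding any $\alpha_i$ to $\lambda$ lowers it by
$1$. By (Q$2'$), any product of more than $(n-1)d$ of the $E$'s, or of the
$F$'s, therefore kills every $1_\lambda$ and is zero.
\end{proof}

On tensor space $K_i=\sum v^{\lambda_i}1_\lambda$, so by \eqref{eq:action}
the operators $E_i,F_i,1_\lambda$ satisfy (Q$1'$)--(Q$3'$). Their matrices,
and those of the $\sigma_p$, have entries in $R$. At $v=1$ the operators
$E_i,F_i$ become $D(e_{i,i+1}),D(e_{i+1,i})$, and $\sigma_p$ becomes the
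transposition of places $p$ and $p+1$. Thus $T_R$ is represented by
matrices over $R$, and this representation induces homomorphisms
$$
\rho:T\to S,\qquad \rho_v:\bT\to\bS.
$$

{\em To prove the four presentations it suffices to show that $\rho$ and
$\rho_v$ are bijective.} Indeed, the Serre relations hold on tensor space,
by \eqref{eq:action} and its specialization at $v=1$. They then hold in $T$
and $\bT$, so imposing them changes nothing. This gives Theorems
\ref{thm:idem} and \ref{thm:qidem}, and Lemma \ref{lem:equiv} turns these
into Theorems \ref{thm:S} and \ref{thm:qS}.

\section{Straightening}\label{sec:straight}

In this section we work in $T$. Let $L\subset T$ be the Lie algebra
generated by the $e_i$, $f_i$, $H_i$. If one keeps (R4) and (R5) among the
relations, the next lemma is immediate from Serre's presentation of
$\gl_n$. We give a direct proof which does not use them.

\begin{lem}\label{lem:lie}
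$L$ is spanned by the $H_i$ and the $x_{ij}$.
\end{lem}

\begin{proof}
Let $\h$ be the span of the $H_i$, and let $L^+$, $L^-$ be the Lie algebras
generated by the $e_i$ and by the $f_i$. Relations (R2), (R3) and the
Jacobi identity give $[f_j,L^+]\subset\h+L^+$ and
$[e_j,L^-]\subset\h+L^-$, by induction on the length of a commutator. So
$L^-+\h+L^+$ contains the generators of $L$ and is stable under bracketing
with them; hence it equals $L$. For $\beta\in\Z^n$ put
$$
L_\beta=\{x\in L\mid [H_k,x]=\beta_kx\text{ for all }k\}.
$$
It follows that $L=\bigoplus L_\beta$, that $L_0=\h$, that
$L_{\alpha_1}=\Q e_1$, and that $L_{m\alpha_1}=0$ for $m>1$. It also
follows that if $L_\beta\ne0$, then $\beta=\sum c_k\alpha_k$ with all
$c_k\ge0$ or all $c_k\le0$.

By Lemma \ref{lem:finite} the derivations $\ad e_i$ and $\ad f_i$ are
nilpotent, so
$$
\theta_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)
$$
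is an automorphism of $L$. It fixes $H_i+H_{i+1}$ and the $H_k$ with
$k\ne i,i+1$, since these commute with $e_i$ and $f_i$. By (R2) and (R3),
its three factors send in turn
$$
H_i\mapsto H_i-e_i\mapsto H_{i+1}-e_i\mapsto H_{i+1}.
$$
So $\theta_i$ interchanges $H_i$ and $H_{i+1}$. Consequently
$\dim L_\beta$ is unchanged by permuting the entries of $\beta$.

Suppose that $\beta\ne0$ and $L_\beta\ne0$. If $\beta$ had two nonzero
entries of the same sign, we could move them to the first and last places.
Then $c_1=\beta_1$ and $c_{n-1}=-\beta_n$ would have opposite signs, which
is impossible. As the entries add up to $0$, $\beta$ is a permutation of
$m\alpha_1$ for some $m\ge1$. Hence $m=1$, $\beta=\ep_i-\ep_j$ and
$\dim L_\beta=1$. Finally, $x_{ij}$ lies in $L_\beta$, and it is nonzero
because $\rho(x_{ij})=D(e_{ij})\ne0$.
\end{proof}

\begin{prop}\label{prop:span}
The $Y_A$ $(A\in\Theta)$ span $T$.
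\end{prop}

\begin{proof}
Let $T_{\le m}$ be the span of all products of at most $m$ elements of $L$,
with $T_{\le-1}=0$. These subspaces exhaust $T$, by Lemma \ref{lem:equiv}.
Since $L$ is closed under commutators, reordering a product of $m$ elements
of $L$ changes it only by an element of $T_{\le m-1}$.

Fix $\lambda\in\Lambda$, and let $M$ be a product of $m$ factors, each an
$H_i$ or an $x_{ij}$. By Lemma \ref{lem:lie} and induction on $m$, it is
enough to show that, modulo $T_{\le m-1}1_\lambda$, the element
$M1_\lambda$ is zero or a multiple of some $Y_A$. We may thus reorder $M$
at will.

If some $H_i$ occurs, move it to the right end, where it becomes the scalar
$\lambda_i$; so $M1_\lambda\equiv0$. Otherwise let $a_{ij}$ be the number
of factors equal to $x_{ij}$, and put
$$
a_{jj}=\lambda_j-\sum_{i\ne j}a_{ij}\qquad(1\le j\le n).
$$
If $a_{jj}<0$ for some $j$, move all the factors $x_{ij}$ with this second
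index $j$ to the right end, and call their product $M'$. From (R$2'$) we
have $x_{ij}1_\mu=1_{\mu+\ep_i-\ep_j}x_{ij}$ for all $\mu\in\Z^n$. Hence
$M'1_\lambda=1_\nu M'$ with $\nu_j=a_{jj}<0$, so $1_\nu=0$ and again
$M1_\lambda\equiv0$. In the remaining case $A=(a_{ij})$ lies in $\Theta$
and has $\col(A)=\lambda$, and $M1_\lambda$ is congruent to a multiple of
$Y_A$.
\end{proof}

\section{Proof of Theorems \ref{thm:S}, \ref{thm:idem} and
\ref{thm:basis}}\label{sec:proof}

The {\em type} of a pair of words $(\br,\bs)$ is the matrix $A\in\Theta$
with $a_{ij}=\#\{p\mid r_p=i,\ s_p=j\}$. Two pairs lie in the same
$\Sigma_d$-orbit exactly when they have the same type. So an operator
belongs to $S$ exactly when its $(\br,\bs)$ entry depends only on the type
of $(\br,\bs)$. Thus the operators
$$
\xi_A:\ u_\bs\mapsto\sum_{(\br,\bs)\text{ of type }A}u_\br
\qquad(A\in\Theta)
$$
form a basis of $S$ and a $\Z$-basis of $S_\Z(n,d)$. Put
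$\deg A=\sum_{i\ne j}a_{ij}$. This is the number of places in which $\br$
and $\bs$ differ, for any pair of type $A$.

\begin{lem}\label{lem:tri}
For every $A\in\Theta$,
$$
\rho(Y_A)\in\xi_A+\sum_{\deg B<\deg A}\Z\,\xi_B.
$$
\end{lem}

\begin{proof}
For $i\ne j$ the $d$ summands of $D(e_{ij})$ commute and have square zero.
Hence $D(e_{ij})^a/a!$ is the sum, over all $a$-element sets $P$ of places,
of the operator which applies $e_{ij}$ at every place in $P$. In particular
$\rho(Y_A)\in S_\Z(n,d)$.

Both $\rho(Y_A)$ and $\xi_A$ kill $u_\bs$ unless $\bs$ has weight
$\col(A)$, so let $\bs$ have this weight. Then $\rho(Y_A)u_\bs$ is a sum of
terms indexed by the families $(P_{ij})_{i\ne j}$ of sets of places with
$|P_{ij}|=a_{ij}$. If the $P_{ij}$ are pairwise disjoint, the term vanishes
unless $\bs$ has the letter $j$ throughout each $P_{ij}$, and then it is
obtained by changing these letters to $i$. Such terms give each $u_\br$
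with $(\br,\bs)$ of type $A$ exactly once, so they add up to $\xi_Au_\bs$.
If two of the $P_{ij}$ meet, their union has fewer than $\deg A$ elements.
The term is then $0$, or some $u_\br$ with $\br$ differing from $\bs$ in
fewer than $\deg A$ places. The lemma follows.
\end{proof}

By the lemma, the $\rho(Y_A)$ form a $\Z$-basis of $S_\Z(n,d)$ and a basis
of $S$. By Proposition \ref{prop:span}, the $Y_A$ span $T$. Therefore
$\rho$ is bijective, and the three theorems are proved. \qed

\section{Proof of Theorems \ref{thm:qS} and \ref{thm:qidem}}
\label{sec:qproof}

We use twice the fact that the rank of a matrix over $R$ is at least the
rank of its value at $v=1$: a minor which is nonzero at $v=1$ is nonzero.

Choose any elements $y_A\in T_R$ $(A\in\Theta)$ which reduce to the $Y_A$
modulo $v-1$. The $Y_A$ span $T_R/(v-1)T_R$, and $T_R$ is finitely
generated over the local ring $R$ by Lemma \ref{lem:finite}. By Nakayama's
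lemma the $y_A$ span $T_R$ over $R$. Hence they span $\bT$ over $\Q(v)$.

The operators $\rho_v(y_A)$ have entries in $R$, and their values
$\rho(Y_A)$ at $v=1$ are linearly independent. So the $\rho_v(y_A)$ are
linearly independent over $\Q(v)$. Thus $\rho_v$ is injective, and its
image has dimension $|\Theta|$.

Finally, $\bS$ is the solution space of the linear equations
$X\sigma_p=\sigma_pX$ in the entries of $X$. These equations have
coefficients in $R$, and at $v=1$ they define $S$. Hence
$\dim_{\Q(v)}\bS\le\dim_\Q S=|\Theta|$. So $\rho_v$ is also surjective, and
both theorems are proved. \qed

\section{Applications}\label{sec:apps}

Relations (R1)--(R5) and (Q1)--(Q5) are the usual defining relations of
$U(\gl_n)$ and $\bU(\gl_n)$. So the following half of Schur--Weyl duality,
which was an input in \cite{DG}, is here a consequence.

\begin{cor}
The actions on tensor space define surjections $U(\gl_n)\to S(n,d)$ and
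$\bU(\gl_n)\to\bS(n,d)$. Their kernels are generated by the relations
{\rm(R6), (R7)} and {\rm(Q6), (Q7)}, respectively.
\end{cor}

The lifts $y_A$ in \S\ref{sec:qproof} were arbitrary. This gives bases made
of quantum root vectors, without any knowledge of how they commute. As in
\cite{DG}, put $X_{i,i+1}=E_i$, $X_{i+1,i}=F_i$ and, for $j>i+1$,
$$
X_{ij}=v^{-1}E_iX_{i+1,j}-X_{i+1,j}E_i,\qquad
X_{ji}=vX_{j,i+1}F_i-F_iX_{j,i+1}.
$$

\begin{cor}\label{cor:qbasis}
For any fixed order of the factors, the elements
$$
\Bigl(\prod_{i\ne j}\frac{X_{ij}^{a_{ij}}}{[a_{ij}]!}\Bigr)1_{\col(A)}
\qquad(A\in\Theta)
$$
form a $\Q(v)$-basis of $\bS(n,d)$.
\end{cor}

\begin{proof}
Each $[a]!=[1][2]\cdots[a]$ is a unit in $R$, with value $a!$ at $v=1$.
Each $X_{ij}$ lies in $T_R$ and reduces to $x_{ij}$. So these elements may
be taken as the $y_A$.
\end{proof}

\begin{remark}
Doty and Giaquinto also prove results on integral forms which are separate
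from the presentations: generation by divided powers, and the fact that,
with the positive root vectors on the left, the elements of Corollary
\ref{cor:qbasis} are a basis over $\Z[v,v^{-1}]$
\cite[Theorems 1.3, 2.3]{DG}. Apart from Theorem \ref{thm:basis}, we do not
reprove these results, and we have made no use of them.
\end{remark}

\end{document}
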